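\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\spn}{{\langle\phi\rangle}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\title{A short proof of the Bernstein--von Mises theorems\\
for Gaussian regression in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bernstein--von Mises theorem of Bontemps
(2011) for Gaussian regression with a smooth prior and a growing number
$k_n$ of regressors. The expected total variation distance between the
posterior and its normal approximation is at most the mean deviation of
the rescaled prior density from $1$, under a single nonrandom normal
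distribution. This follows from the triangle inequality and Tonelli's
theorem, and the Bernstein--von Mises theorem is obtained by splitting
one integral in two. No posterior concentration result is needed. The
bound is explicit, and the condition $k_n\ln k_n=o(M_n)$ is relaxed to
$k_n=o(M_n)$. The same inequality gives the theorem for Gaussian priors,
which originally had a separate proof. The theorems for functionals
follow.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Bernstein--von Mises theorem says that the posterior distribution is
close to a normal distribution whose center is the maximum likelihood
estimator (MLE) and whose variance is the sampling variance of that
estimator. It is the usual reason for reading credible sets as confidence
sets. For a fixed number of parameters, see
\citet{vdV98}, Chapter~10.

Linear regression with a growing number of parameters was considered by
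\citet{Ghosal99}. For Gaussian errors, \citet{Bontemps11} removed the
restrictions on the growth of the dimension and allowed the model to be
misspecified. His main result, Theorem~2 of that paper, covers priors
which are nearly constant on a large ellipsoid and not too small at its
center. The proof is adapted from \citet{BG09}. It conditions both the
posterior and the normal distribution on the ellipsoid, and then has three
errors to control. The first is bounded by Gaussian concentration, and the
second by Jensen's inequality applied to a double integral. The third
requires a posterior concentration result, which is proved in a
supplement. Isotropic Gaussian priors are treated by a different argument,
under weaker conditions.

Among related works, \citet{Johnstone10} studies Gaussian priors in the
sequence model by explicit computation. \citet{PS15} give finite-sample
theorems for general likelihoods. \citet{YK20} obtain a finite-sample
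bound in regression under a flatness condition of Bontemps' type, allowing
non-Gaussian errors and an unknown variance. \citet{Katsevich23} uses a
local log-Sobolev inequality, together with tail bounds, for priors whose
log-density is locally $C^1$.

Here we derive both of Bontemps' nonparametric theorems from one
inequality, Proposition~\ref{prop:key}. We bound the total variation
distance by a quantity which is \emph{linear} in the normalized
likelihood, and only then take the expectation over the data, which can be
done exactly. There are no conditioned distributions, no tests, no lower
bound on the marginal likelihood and no exceptional set of observations.
The only tail bound used is Markov's inequality. The whole proof for
smooth priors consists of Sections~\ref{sec:proof-key}
and~\ref{sec:proof-smooth}.

The ingredients are classical. That a locally flat prior gives a posterior
close to the normalized likelihood is the principle of stable estimation
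of \citet{ELS63}. Comparing unnormalized densities in $L^1$ and
normalizing afterwards is a standard way of proving posterior normality;
see \citet{BY69} and, in growing dimension, \citet{Ghosal99} and
\citet{Lu17}. Estimates of the same kind underlie the stability results of
\citet{Sprungk20}. Averaging the numerator of Bayes' formula over the data
goes back at least to \citet{Schwartz65}. Our contribution is the
observation that, in the Gaussian model, these two steps applied on the
whole parameter space already prove the theorem. We have not found this
argument in the literature.

Section~\ref{sec:framework} fixes the notation. The nonparametric and
semiparametric theorems are stated in Sections~\ref{sec:nonpar}
and~\ref{sec:semipar}, numbered as in \citet{Bontemps11}.
Section~\ref{sec:appli} gives an example in which the weaker condition on
$k_n$ matters, and Section~\ref{sec:proofs} contains the proofs of the
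theorems.

\section{Framework}\label{sec:framework}

We observe $Y\sim\cN(F_0,\sigma_n^2I_n)$, where $\sigma_n>0$ is known and
$F_0\in\R^n$ is arbitrary. The symbols $P$ and $E$ refer to this
distribution. The regressors are the columns of an $n\times k_n$ matrix
$\Phi$ of rank $k_n\ge1$. Their span is $\spn$, and
$\Sigma=\Phi(\Phi^T\Phi)^{-1}\Phi^T$ is the orthogonal projection on it.
Put
\[
\theta_Y=(\Phi^T\Phi)^{-1}\Phi^TY,\qquad
\theta_0=(\Phi^T\Phi)^{-1}\Phi^TF_0,\qquad
V=\sigma_n^2(\Phi^T\Phi)^{-1},
\]
and let $Y_\spn=\Phi\theta_Y$ and $F_\spn=\Phi\theta_0$ be the projections
of $Y$ and $F_0$. Whether or not $F_0$ belongs to $\spn$,
\begin{equation}\label{eq:mle}
\theta_Y\sim\cN(\theta_0,V).
\end{equation}

The statistician uses the model $\cN(\Phi\theta,\sigma_n^2I_n)$ and a
prior probability $\widetilde W$ on $\theta\in\R^{k_n}$ with Lebesgue
density $w$. We write $W$ for the resulting prior on $F=\Phi\theta$. All
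these objects may depend on $n$.

The total variation distance is the largest difference between the
probabilities of a set, that is, half the $L^1$ distance between
densities. We study
\begin{equation}\label{eq:Delta}
\Delta_n
=E\bigl\|W(dF\mid Y)-\cN(Y_\spn,\sigma_n^2\Sigma)\bigr\|_{\TV}
=E\bigl\|\widetilde W(d\theta\mid Y)-\cN(\theta_Y,V)\bigr\|_{\TV}.
\end{equation}
The two expressions agree because $\theta\mapsto\Phi\theta$ is a linear
bijection from $\R^{k_n}$ onto $\spn$.

\section{Nonparametric Bernstein--von Mises theorems}\label{sec:nonpar}

Both theorems of this section come from the following inequality, with
different choices of the constant $c$.

\begin{prop}\label{prop:key}
Let $Q=\cN(\theta_0,2V)$. For every prior density $w$ and every $c>0$,
\[
\Delta_n\le\int|c\,w-1|\,dQ.
\]
\end{prop}

The variance is doubled because there are two independent fluctuations,
that of $\theta_Y$ around $\theta_0$ and that of the normal approximation
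around $\theta_Y$.

\subsection{With Gaussian priors}

\begin{theorem}\label{thm:gauss}
Let $W=\cN(0,\tau_n^2\Sigma)$ with $\tau_n>0$. Then
\[
\Delta_n\le\sqrt{e^{2\rho_n}-1},\qquad\text{where}\quad
\rho_n=\frac{\sigma_n^4k_n+\sigma_n^2\|F_\spn\|^2}{\tau_n^4}.
\]
In particular, $\Delta_n\to0$ if $k_n=o(\tau_n^4/\sigma_n^4)$ and
$\|F_0\|=o(\tau_n^2/\sigma_n)$.
\end{theorem}

The last assertion is Theorem~1 of \citet{Bontemps11}. His further
assumption $\sigma_n=o(\tau_n)$ follows from the condition on $k_n$. For
this conjugate prior, short proofs can also be based on the explicit
posterior. We include the result to show that it has the same source as
the next one.

\subsection{With smooth priors}

Suppose that $0<w(\theta_0)<\infty$. For $M>0$, define
\begin{gather*}
\cE(M)=\bigl\{\theta:\|\Phi(\theta-\theta_0)\|^2\le\sigma_n^2M\bigr\},
\qquad
\delta_n(M)=\sup_{\theta\in\cE(M)}
\Bigl|\frac{w(\theta)}{w(\theta_0)}-1\Bigr|,\\
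L_n=\ln\frac{\sqrt{\det(\Phi^T\Phi)}}{\sigma_n^{k_n}\,w(\theta_0)}.
\end{gather*}

\begin{theorem}\label{thm:smooth}
For every $n$ and every $M>0$,
\begin{equation}\label{eq:smooth}
\Delta_n\le\delta_n(M)+\frac{2k_n}{M}+e^{L_n-M/4}.
\end{equation}
In particular, $\Delta_n\to0$ whenever some sequence $(M_n)$ satisfies
\begin{enumerate}
\item[\textup{(1)}]
$\sup_{\theta,\theta'\in\cE(M_n)}w(\theta)/w(\theta')\to1$,
\item[\textup{(2)}] $k_n=o(M_n)$,
\item[\textup{(3)}] $\max(0,L_n)=o(M_n)$.
\end{enumerate}
\end{theorem}

Each condition takes care of one term in (\ref{eq:smooth}). Nothing is
assumed about $w$ outside the ellipsoid, and $w$ need not be continuous or
bounded.

\subsubsection*{Comparison with Bontemps' conditions}

Conditions (1) and (3) are those of \citet{Bontemps11}, Theorem~2. In
place of (2) he assumes $k_n\ln k_n=o(M_n)$. This implies (2) as soon as
$k_n\ge2$ for large $n$, so Theorem~\ref{thm:smooth} contains his theorem.

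If $k_n=1$, his condition is empty and has to be read together with
$M_n\to\infty$, as it is in his discussion of the parametric case. With
that reading it implies (2) for every sequence $(k_n)$, since
$k\le1+k\ln k$. The proviso cannot be dropped. Take
$k_n=\sigma_n=\Phi^T\Phi=1$, $F_0=0$, $M_n=1/4$ and $w$ the indicator of
$[-1/2,1/2]$. Then (1) and (3) hold, but the posterior is carried by an
interval of length $1$, so $\Delta_n\ge1-1/\sqrt{2\pi}$.

\section{Semiparametric Bernstein--von Mises theorems}\label{sec:semipar}

The results for functionals depend on the prior only through $\Delta_n$.

\subsection{The linear case}

Taking images under a map cannot increase the total variation distance.
Hence, for every $p\times n$ matrix $G$,
\[
E\bigl\|W(d(GF)\mid Y)-\cN(GY_\spn,\sigma_n^2G\Sigma G^T)\bigr\|_{\TV}
\le\Delta_n,
\]
while $GY_\spn\sim\cN(GF_\spn,\sigma_n^2G\Sigma G^T)$ by (\ref{eq:mle}).
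This gives Corollary~1 of \citet{Bontemps11}.

\subsection{The nonlinear case}

Let $G:\R^n\to\R^p$ be of class $C^2$, with Jacobian matrix $\dot G$ at
$F_\spn$ and second derivative $D^2_FG$ at $F$. Assume that
$\Gamma=\sigma_n^2\dot G\Sigma\dot G^T$ is invertible, and put
\[
\eta_n(M)=\|\Gamma^{-1}\|^{1/2}
\sup_{h\in\spn,\ \|h\|^2\le\sigma_n^2M}\ \sup_{0\le t\le1}
\bigl\|D^2_{F_\spn+th}G(h,h)\bigr\|,
\]
where $\|\Gamma^{-1}\|$ is the operator norm. Below, $I$ ranges over the
intervals of $\R$, and $\psi$ is the standard normal distribution.

\begin{theorem}\label{thm:func}
For every $M>0$ and every nonzero $b\in\R^p$,
\begin{align}
E\sup_I\biggl|W\biggl(\frac{b^T(G(F)-G(Y_\spn))}{\sqrt{b^T\Gamma b}}\in I
\biggm|Y\biggr)-\psi(I)\biggr|
&\le\Delta_n+\eta_n(M)+\frac{3k_n}{M},\label{eq:bayes}\\
\sup_I\biggl|P\biggl(\frac{b^T(G(Y_\spn)-G(F_\spn))}{\sqrt{b^T\Gamma b}}
\in I\biggr)-\psi(I)\biggr|
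&\le\eta_n(M)+\frac{k_n}{M}.\label{eq:freq}
\end{align}
In particular, both left-hand sides tend to $0$ if the conditions of
Theorem~\ref{thm:gauss} or Theorem~\ref{thm:smooth} hold and some sequence
$(M_n)$ satisfies $k_n=o(M_n)$ and $\eta_n(M_n)\to0$.
\end{theorem}

The last assertion is Theorem~3 of \citet{Bontemps11}. We use a Taylor
expansion as he does. The difference is that we first replace the
posterior by its normal approximation, so that no separate concentration
lemma is needed.

\section{Application to the Gaussian sequence model}\label{sec:appli}

Let $\sigma_n^2=1/n$, let $F_0$ consist of the first $n$ coordinates of a
fixed $\theta^0\in\ell^2$, and let $\Phi$ consist of the first $k_n$
columns of $I_n$.

\begin{prop}\label{prop:ball}
Fix $r>0$ with $\|\theta^0\|\le r/2$, and let $\widetilde W$ be uniform on
the closed centered ball of radius $r$ in $\R^{k_n}$. If $k_n=o(n)$, then
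$\Delta_n\to0$.
\end{prop}

\begin{proof}
Take $M_n=nr^2/4$. Then $w$ is constant on $\cE(M_n)$, and conditions (1)
and (2) hold. The volume of the ball is at most
\[
\int_{\R^{k_n}}e^{k_n(1-\|\theta\|^2/r^2)/2}\,d\theta
=(2\pi er^2/k_n)^{k_n/2}.
\]
Thus $L_n\le\frac{k_n}{2}\ln(2\pi er^2n/k_n)=o(n)$, which gives (3).
\end{proof}

For this prior, condition (1) forces $M_n\le nr^2$ for large $n$. The
original theorem therefore applies only when $k_n\ln k_n=o(n)$.

\section{Proofs}\label{sec:proofs}

We drop the index $n$ from $k_n$, $\sigma_n$ and $\tau_n$.

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:proof-key}

Let $g_Y$ be the density of $\cN(\theta_Y,V)$. Since
$\|Y-\Phi\theta\|^2=\|Y-Y_\spn\|^2+\|\Phi(\theta-\theta_Y)\|^2$, the
likelihood is proportional to $g_Y(\theta)$. The posterior density is
therefore $p_Y=cw\,g_Y/m_Y$, where $m_Y=\int cw\,g_Y\in(0,\infty)$. As
$p_Y$ and $g_Y$ both integrate to $1$,
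\[
\int|p_Y-cw\,g_Y|=|1-m_Y|=\Bigl|\int(1-cw)\,g_Y\Bigr|
\le\int|cw-1|\,g_Y.
\]
By the triangle inequality,
\begin{equation}\label{eq:pointwise}
\frac12\int|p_Y-g_Y|
\le\frac12\int|p_Y-cw\,g_Y|+\frac12\int|cw\,g_Y-g_Y|
\le\int|cw-1|\,g_Y.
\end{equation}
By (\ref{eq:mle}), $\theta\mapsto E\,g_Y(\theta)$ is the convolution of
the densities of $\cN(0,V)$ and $\cN(\theta_0,V)$, which is the density of
$Q$. Take expectations in (\ref{eq:pointwise}) and apply Tonelli's
theorem.\qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

Under $Q$, the vector $X=V^{-1/2}\theta$ has distribution $\cN(a,2I_k)$,
with $\|a\|=\|F_\spn\|/\sigma$. The prior density is proportional to
$e^{-s\|X\|^2/2}$, with $s=\sigma^2/\tau^2$. Completing the square gives,
for $t\ge0$,
\[
\Lambda(t):=\int e^{-t\|X\|^2/2}\,dQ
=(1+2t)^{-k/2}\exp\Bigl(-\frac{t\|a\|^2}{2(1+2t)}\Bigr).
\]
Choose $c$ so that $\int cw\,dQ=1$. By Proposition~\ref{prop:key} and the
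Cauchy--Schwarz inequality,
\[
1+\Delta_n^2\le\int(cw)^2\,dQ=\frac{\Lambda(2s)}{\Lambda(s)^2}
=\Bigl(1+\frac{4s^2}{1+4s}\Bigr)^{k/2}
\exp\Bigl(\frac{2s^2\|a\|^2}{(1+2s)(1+4s)}\Bigr).
\]
The right-hand side is at most $e^{2s^2(k+\|a\|^2)}=e^{2\rho_n}$. The
limit follows from $\|F_\spn\|\le\|F_0\|$.\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}\label{sec:proof-smooth}

Take $c=1/w(\theta_0)$ in Proposition~\ref{prop:key}. We have
$|cw-1|\le\delta_n(M)$ on $\cE=\cE(M)$ and $|cw-1|\le1+cw$ elsewhere, so
\[
\Delta_n\le\delta_n(M)+Q(\cE^c)+\int_{\cE^c}cw\,dQ.
\]
Under $Q$, the mean of $\|\Phi(\theta-\theta_0)\|^2/\sigma^2$ is $2k$, and
Markov's inequality gives $Q(\cE^c)\le2k/M$. On $\cE^c$, the density of
$Q$ is
\[
\frac{\sqrt{\det(\Phi^T\Phi)}}{(4\pi)^{k/2}\,\sigma^k}
\exp\Bigl(-\frac{\|\Phi(\theta-\theta_0)\|^2}{4\sigma^2}\Bigr)
\le w(\theta_0)\,e^{L_n-M/4}.
\]
Since $\int w=1$, the last integral is at most $e^{L_n-M/4}$. This proves
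(\ref{eq:smooth}).

Now take $M=M_n$. The first term of (\ref{eq:smooth}) tends to $0$ by (1),
and the second by (2). Condition (2) also gives $M_n\to\infty$, so the
third tends to $0$ by (3).\qed

\subsection{Proof of Theorem~\ref{thm:func}}

Write $\eta=\eta_n(M)$. Moving both ends of an interval by $\eta$ changes
its $\psi$-measure by at most $2\eta/\sqrt{2\pi}\le\eta$. Hence, for any
random variables $T$ and $Z$ with $Z\sim\psi$,
\begin{equation}\label{eq:shift}
\sup_I|P(T\in I)-\psi(I)|\le\eta+P(|T-Z|>\eta).
\end{equation}

For $h\in\spn$, define $\ell(h)$ and $R(h)$ by
\[
\ell(h)=\frac{b^T\dot Gh}{\sqrt{b^T\Gamma b}},\qquad
\frac{b^T(G(F_\spn+h)-G(F_\spn))}{\sqrt{b^T\Gamma b}}=\ell(h)+R(h).
\]
Since $b^T\Gamma b\ge\|b\|^2/\|\Gamma^{-1}\|$, Taylor's formula gives
$|R(h)|\le\eta/2$ whenever $\|h\|^2\le\sigma^2M$.

Let $\xi=Y_\spn-F_\spn\sim\cN(0,\sigma^2\Sigma)$, and let $\xi'$ have the
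same distribution and be independent of $Y$. Then $\ell(\xi)$ and
$\ell(\xi')$ are standard normal. By Markov's inequality,
\begin{equation}\label{eq:markov}
P(\|\xi\|^2>\sigma^2M)\le k/M,\qquad
P(\|\xi+\xi'\|^2>\sigma^2M)\le2k/M.
\end{equation}
The variable in (\ref{eq:freq}) is $\ell(\xi)+R(\xi)$, so (\ref{eq:freq})
follows from (\ref{eq:shift}) and (\ref{eq:markov}).

In (\ref{eq:bayes}), at a cost of at most $\Delta_n$, we may replace the
posterior by $\cN(Y_\spn,\sigma^2\Sigma)$. This is the conditional
distribution of $Y_\spn+\xi'$ given $Y$. For $F=Y_\spn+\xi'$, the variable
in (\ref{eq:bayes}) is
\[
T=\ell(\xi')+R(\xi+\xi')-R(\xi),
\]
and $|T-\ell(\xi')|\le\eta$ outside the two events in (\ref{eq:markov}).
Applying (\ref{eq:shift}) conditionally on $Y$ with $Z=\ell(\xi')$, and
taking expectations, gives (\ref{eq:bayes}).\qed

\end{document}
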